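\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathsf{G}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Mat}{\mathrm{Mat}}

\begin{document}

\title[Regular Semigroup Algebras]{Von Neumann Regular Algebras of Semigroups that are not Locally Finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a semigroup with a von Neumann regular algebra need not be locally finite, thereby settling the positive characteristic case of a problem which Okni\'nski solved in characteristic zero. For each prime $p$, we construct an infinite $3$-generated semigroup whose algebra over $\FF_p$ is regular. We also construct a single countable semigroup which is not locally finite but whose algebra is regular and algebraic over every field of positive characteristic. The latter contains an infinite $3$-generated subsemigroup whose contracted algebra is nil over every such field.
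\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

By a classical theorem of Auslander, Villamayor and Connell \cite{Aus57,Vil59,Con63}, the algebra $KG$ of a group $G$ over a field $K$ is von Neumann regular precisely when $G$ is locally finite and has no elements of order $\mathrm{char}(K)$. The search for a semigroup version goes back to Weissglass \cite{Wei70}. Its central question is whether the regularity of $KS$ forces the semigroup $S$ to be locally finite, i.e.~whether
\[\tag{Local Finiteness}\label{LF}KS\text{ is regular}\quad\Rightarrow\quad\text{every finitely generated subsemigroup of $S$ is finite}.\]

There are two main results in this direction, both positive. Okni\'nski \cite{Okn84} proved that $S$ must be periodic, and that \eqref{LF} holds when $K$ has characteristic $0$. He left the case of positive characteristic open -- see \cite[Chapter 15 and Part V]{Okn91}. Much more recently, Steinberg and van Wyk \cite{SvW25} proved \eqref{LF} for inverse semigroups in all characteristics, by characterising the ample groupoids whose Steinberg algebras \cite{Ste10} are regular. As far as we know, the general case has remained open over every field of positive characteristic.

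The aim of this paper is to show that \eqref{LF} fails over all these fields. We give two kinds of examples. For each prime $p$, Theorem \ref{FinGen} provides an infinite $3$-generated semigroup $S$ such that $KS$ is regular for every algebraic extension $K$ of $\FF_p$. Theorem \ref{AllFields} provides one countable semigroup $S$, which is not locally finite, such that $KS$ is regular for every field $K$ of positive characteristic.

The second example also settles the Kurosh problem for semigroup algebras in positive characteristic. Its algebras are all algebraic, and it contains an infinite $3$-generated subsemigroup whose contracted algebras are all nil (Theorem \ref{Nil}). Finitely generated nil algebras of infinite dimension have been known since Golod \cite{Gol64}, but we are not aware of earlier examples with a multiplicative basis. They can not be monomial, as Belov and Gateva-Ivanova \cite{BG96} showed that the Jacobson radical of a finitely generated monomial algebra is locally nilpotent.

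Related notions appear in the work of Bice, Jones and Kudryavtseva \cite{BJK26} on Steinberg algebras of ample semicategories, which builds on \cite{Kud25}. There the bisections of a groupoid give way to the sections of a semicategory, and the semigroup spanning an algebra is treated as extra data, controlled by its meets, rather than as something to be recovered from normalisers. In these terms, our construction can be described as follows. We begin with an algebra that is easy to compute in, namely the product of a semisimple algebra with a matrix algebra over a free algebra, and select a monoid of sections inside it. The meets of a semi-Boolean monoid supply a unimodular pairing which shows that the selected monoid is a basis. Now a section, unlike a bisection, may contain $p$ arrows with the same range. In characteristic $p$, these arrows can be made to cancel from a given linear system, even though they remain visible in the monoid. Repeating this infinitely often makes every element regular. The reconstruction theorem of \cite{BJK26} is itself only quoted in Corollary \ref{Cartan}, and our other proofs are direct.

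Several ingredients are borrowed. The algebra of a Rees matrix semigroup is analysed as in Munn \cite{Mun55}, the factorisation of a meet matrix is that of Lindstr\"om \cite{Lin69} and Wilf \cite{Wil68}, and linearisation is due to Higman \cite{Hig40}. The plan of imposing relations on ever longer blocks of letters, while leaving the next level free, is modelled on the nil algebras of Lenagan and Smoktunowicz \cite{LS07}.

\subsection{Outline}

In Section \ref{s:2}, we show that the meet pairing of a finite semi-Boolean inverse monoid is unimodular. In Section \ref{s:3}, we use it to define the stages of our construction and compute their algebras. Section \ref{s:4} contains the key result, Theorem \ref{Clearing}, which says that a stage makes a linear matrix regular as soon as a certain zero-sum condition holds. In Section \ref{s:5}, we stack stages into towers and examine their limits. We then verify the zero-sum condition by the pigeonhole principle in Section \ref{s:6} and by polynomial identities in Section \ref{s:7}, which yields our two examples. Finally, Section \ref{s:8} collects the consequences for algebraic, nil and Steinberg algebras.

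\section{Semi-Boolean Inverse Monoids}\label{s:2}

Let us first fix some conventions. Throughout, $K$ is a field. All our monoids have a zero, and their homomorphisms preserve both $0$ and $1$. We allow the trivial monoid $\mathbf{0}$, in which $0=1$. For any monoid $N$, we let $N^\bullet=N\setminus\{0\}$ and we denote by $K_0N$ the \emph{contracted algebra}, which has basis $N^\bullet$. The ordinary semigroup algebra then satisfies
\[KN\cong K\times K_0N.\]
An element $a$ of a ring $A$ is \emph{regular} if $a\in aAa$, and $A$ is \emph{regular} if all its elements are. In particular, $KN$ is regular precisely when $K_0N$ is.

Following \cite[\S2]{BJK26}, a meet-semilattice is \emph{semi-Boolean} if its principal ideals are Boolean algebras. We call an inverse monoid \emph{semi-Boolean} if it is so in its natural order. We need just two examples.
\begin{enumerate}
\item A finite group with a zero adjoined. Here the non-zero principal ideals have two elements.
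\item The order-preserving partial injections of a finite chain. Here meets are intersections of graphs, and the elements below $m$ are the restrictions of $m$ to arbitrary subsets of its domain. All subgroups of this monoid are trivial.
\end{enumerate}
The algebra of a finite inverse monoid is semisimple when $\mathrm{char}(K)$ does not divide the order of any subgroup -- see \cite[Chapter 9]{Ste16}. So the second example has a semisimple algebra over every field.

For the rest of this section we assume that
\begin{center}
\textbf{$M$ is a finite semi-Boolean inverse monoid with $0\neq1$.}
\end{center}
Define $\epsilon:M\rightarrow\{0,1\}$ by
\[\epsilon(m)=1\qquad\Leftrightarrow\qquad m\wedge1\neq0.\]
In particular, $\epsilon(0)=0$ and $\epsilon(1)=1$.

\begin{lemma}\label{MeetPairing}
For all $m,n\in M$, we have $\epsilon(mn)=1$ if and only if $m^{-1}\wedge n\neq0$.
\end{lemma}

\begin{proof}
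If $0\neq k\leq m^{-1},n$ then $0\neq k^{-1}k\leq mn,1$. Conversely, say $0\neq e\leq mn,1$, so $e$ is an idempotent with $mne=e$. Then $k=ne\leq n$ satisfies $mk=e$ and, in particular, $k\neq0$. As $k^{-1}=en^{-1}$, we also have $mkk^{-1}=ek^{-1}=k^{-1}$. Thus $k^{-1}\leq m$ and hence $k\leq m^{-1}\wedge n$.
\end{proof}

\begin{proposition}\label{Unimodular}
The matrix $E=(\epsilon(mn))_{m,n\in M^\bullet}$ is invertible over $\mathbb{Z}$.
\end{proposition}

\begin{proof}
Let $|k|$ denote the number of atoms below $k$. As principal ideals are Boolean algebras, the sum $\sum_{0\neq k\leq l}(-1)^{|k|-1}$ is $1$ when $l\neq0$ and $0$ when $l=0$. Lemma \ref{MeetPairing} therefore yields
\[\epsilon(m^{-1}n)=\sum_{0\neq k\leq m,n}(-1)^{|k|-1}.\]
So, after permuting its rows, $E$ becomes $Z^{\mathsf{T}}\Delta Z$, where $Z$ is the incidence matrix of the order on $M^\bullet$ and $\Delta$ is diagonal with entries $\pm1$. As $Z$ is unitriangular with respect to any linear extension of the order, $\det(E)=\pm1$.
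\end{proof}

Extending $\epsilon$ linearly to $K_0M$, we can rephrase this as follows.

\begin{corollary}\label{Frobenius}
Every linear functional on $K_0M$ has the form $b\mapsto\epsilon(bl)$, for some $l\in K_0M$.
\end{corollary}

\section{Monoids of Sections}\label{s:3}

From now on we assume that
\begin{center}
\textbf{$F$ is the free monoid on $\Sigma=\{r,s,t\}$ with a zero adjoined, and $R=K_0F$.}
\end{center}
So $R$ is the free algebra $K\langle r,s,t\rangle$. By a \emph{word} we mean an element of $F^\bullet$, and $|f|$ denotes the length of a word $f$. An \emph{$F$-monoid} is a monoid $N$ together with a homomorphism $F\rightarrow N$, which we usually suppress. Morphisms of $F$-monoids are required to commute with these homomorphisms. Thus $F$ is the initial $F$-monoid and $\mathbf{0}$ is the terminal one.

\subsection{Gluing}

Take $M$ as in Section \ref{s:2}, together with a \emph{labelling}, i.e.~a function
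\[\lambda:M\rightarrow\Sigma\cup\{0\}\qquad\text{with}\qquad\lambda(0)=0.\]
Given any $F$-monoid $N$, we define functions $P_{ji}:M\rightarrow N$ by
\[P_{11}=\lambda,\qquad P_{12}=P_{21}=\epsilon\qquad\text{and}\qquad P_{22}=0.\]
Let $M[N]$ be the disjoint union of $M$ with the set of formal expressions
\[m\,x_i\,f\,y_j\,n\qquad\text{where }m,n\in M^\bullet,\ f\in N^\bullet\text{ and }i,j\in\{1,2\}.\]
We read such an expression as $0\in M$ if any of $m$, $f$ or $n$ is zero, and we omit entries equal to $1$. The product of $M$ extends to $M[N]$ by the rules
\begin{align*}
l\cdot(m\,x_i\,f\,y_j\,n)&=(lm)\,x_i\,f\,y_j\,n,\\
(m\,x_i\,f\,y_j\,n)\cdot l&=m\,x_i\,f\,y_j\,(nl),\\
(m\,x_i\,f\,y_j\,n)\cdot(m'x_{i'}f'y_{j'}n')&=m\,x_i\,\big(fP_{ji'}(nm')f'\big)\,y_{j'}\,n'.
\end{align*}
This product is associative, because the factor $P_{ji'}(nm')$ depends only on the product of the elements of $M$ standing between $y_j$ and $x_{i'}$. So $M[N]$ is a monoid. Any morphism $N\rightarrow N'$ of $F$-monoids induces a homomorphism $M[N]\rightarrow M[N']$, which fixes $M$ and acts on the middle entry $f$.

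The expressions and $0$ form an ideal, so we have a quotient map $\pi:K_0M[N]\rightarrow K_0M$. Also, $M[N]$ acts by left multiplication on the span of the expressions $m\,x_i\,f\,y_1$. This span is a free right $K_0N$-module with a basis indexed by $X=M^\bullet\times\{1,2\}$, so we obtain a homomorphism
\[\rho:K_0M[N]\rightarrow\Mat_X(K_0N).\]

\begin{proposition}\label{Decomposition}
The map $(\pi,\rho)$ is an isomorphism
\[K_0M[N]\cong K_0M\times\Mat_X(K_0N),\]
which is natural in the $F$-monoid $N$.
\end{proposition}

\begin{proof}
Naturality is immediate from the definitions. As $\pi$ is surjective, it suffices to show that $\rho$ is bijective on $\ker(\pi)$. Let $Y=\{1,2\}\times M^\bullet$. We identify $\ker(\pi)$ with the $X\times Y$ matrices over $K_0N$, sending $m\,x_i\,f\,y_j\,n$ to the matrix whose only non-zero entry is $f$, in row $(m,i)$ and column $(j,n)$. Then $\rho(z)=zP$, for all $z\in\ker(\pi)$, where $P$ is the $Y\times X$ matrix with entries $P_{ji}(nm)$. Setting $\Lambda=(\lambda(nm))_{n,m\in M^\bullet}$, Proposition \ref{Unimodular} shows that
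\[P=\begin{pmatrix}\Lambda&E\\E&0\end{pmatrix}\qquad\text{has inverse}\qquad\begin{pmatrix}0&E^{-1}\\E^{-1}&-E^{-1}\Lambda E^{-1}\end{pmatrix}.\qedhere\]
\end{proof}

\begin{remark}
The algebra $\Mat_X(R)$ is the Steinberg algebra of the discrete category $(X\times X)\times F^\bullet$. For each $z\in M[F]$, every column of $\rho(z)$ has at most one non-zero entry, and this entry is a word. So $\rho(z)$ is the characteristic function of a section in the sense of \cite[\S4]{BJK26}. The section corresponding to $x_1y_1$ will be far from a bisection, as all its arrows have the same range.
\end{remark}

\subsection{Stages}

To iterate the construction, we need to make $M[F]$ an $F$-monoid.

\begin{definition}
A \emph{stage} is a triple $\GG=(M,\lambda,\phi)$, with $M$ and $\lambda$ as above, where $\phi:F\rightarrow M[F]$ is a homomorphism such that
\begin{gather}
\tag{Letters}\label{Letters}\phi(t)=x_1y_1\qquad\text{and}\qquad\phi(r),\phi(s)\in M\cup\{x_2y_2\},\\
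\tag{Full}\label{Full}\text{each $\sigma\in\Sigma$ equals $\lambda(\phi(w_\sigma))$, for some word $w_\sigma$ with $\phi(w_\sigma)\in M$.}
\end{gather}
\end{definition}

For any $F$-monoid $N$, we denote by $\GG(N)$ the monoid $M[N]$, considered as an $F$-monoid via the composition $F\rightarrow M[F]\rightarrow M[N]$. In this way each stage becomes a functor on $F$-monoids.

\begin{lemma}\label{Words}
Let $(M,\lambda,\phi)$ be a stage.
\begin{enumerate}
\item For every word $f$, there is a non-empty word $g$ with $\phi(g)=x_1fy_1$.
\item For every word $g$, either $\phi(g)\in M$ or $\phi(g)=m\,x_i\,f\,y_j\,n$ with $|f|<|g|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, write $f=\sigma_1\cdots\sigma_\ell$ and take $g=t\,w_{\sigma_1}t\cdots w_{\sigma_\ell}t$. For the second, say exactly $\ell$ of the letters in $g$ are mapped outside $M$. If $\ell=0$ then $\phi(g)\in M$. Otherwise the middle entry of $\phi(g)$ is a product of $\ell-1$ values of the functions $P_{ji}$, each of which lies in $\Sigma\cup\{0,1\}$.
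\end{proof}

\section{Linear Matrices}\label{s:4}

The \emph{degree} of a matrix over $R$ is the greatest length of a word occurring in it. A matrix of degree at most $1$ is \emph{linear}, and can be written as
\[a=a_0+a_rr+a_ss+a_tt,\]
where the coefficients are matrices over $K$. As usual, questions of regularity reduce to linear matrices.

\begin{lemma}\label{Higman}
If $a\in\Mat_n(R)$ has degree at most $k$, where $k\geq1$, then there is a linear $\tilde a\in\Mat_{4^kn}(R)$ such that, for every unital homomorphism $\psi:R\rightarrow A$,
\[\psi(\tilde a)\text{ is regular}\qquad\Rightarrow\qquad\psi(a)\text{ is regular}.\]
\end{lemma}

\begin{proof}
Write $a=a_0+bc$, where $a_0$ is the constant term, $b=(r1_n\ \ s1_n\ \ t1_n)$ and $c$ is a $3n\times n$ matrix of degree at most $k-1$. Then
\[\begin{pmatrix}a_0&b\\-c&1\end{pmatrix}=\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}a&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-c&1\end{pmatrix}\]
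has size $4n$ and degree at most $\max(1,k-1)$. If its image is regular then so is $\psi(a)\oplus1$, as the outer factors are invertible, and hence so is the corner $\psi(a)$. Now repeat this $k$ times.
\end{proof}

We say that a stage $(M,\lambda,\phi)$ \emph{clears} $a\in\Mat_d(R)$ if $\phi(a)$ is regular in $\Mat_d(K_0M[F])$. For the rest of this section we assume that
\begin{center}
\textbf{$(M,\lambda,\phi)$ is a stage, $B=K_0M$ is semisimple and $a\in\Mat_d(R)$ is linear.}
\end{center}
Let $D=\pi(\phi(a))\in\Mat_d(B)$, which acts by left multiplication on the columns $B^d$. We identify $K^d$ with the subspace $K^d1$ of $B^d$. Extending $\lambda$ linearly, we can write
\[\lambda(b)=\sum_{\sigma\in\Sigma}\lambda_\sigma(b)\sigma,\]
for linear functionals $\lambda_\sigma$ on $B$. We apply $\lambda$, $\lambda_\sigma$ and $\epsilon$ to columns entrywise.

The crucial point is that regularity only depends on the values of $\lambda$ on at most $d$ columns, no matter how large $M$ is.

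\begin{theorem}\label{Clearing}
The stage clears $a$ provided that, for all $c\in K^d$,
\[\tag{Zero-Sum}\label{ZeroSum}c\in DB^d\qquad\Rightarrow\qquad\exists u\in B^d\ (Du=c\text{ and }\lambda(u)=0).\]
\end{theorem}

\begin{proof}
As $B$ is semisimple, $D$ is regular. So, by Proposition \ref{Decomposition}, it suffices to show that $\rho(\phi(a))$ is regular.

The span of $X$ is $Bx_1\oplus Bx_2$, so we may regard $\rho(\phi(a))$ as an element of $\mathrm{End}_K(B^d\oplus B^d)\otimes R$. For $i\in\{1,2\}$, let $C_i\in\Mat_d(K)$ be the sum of the coefficients $a_\sigma$ for which $\phi(\sigma)=x_iy_i$. By \eqref{Letters} and the definition of the product,
\[\rho(\phi(a))=\Theta\otimes1+\sum_{\sigma\in\Sigma}\Theta_\sigma\otimes\sigma,\]
where, for all $u,v\in B^d$,
\begin{align*}
\Theta(u,v)&=(Du+C_1\epsilon(v),\ Dv+C_2\epsilon(u)),\\
\Theta_\sigma(u,v)&=(C_1\lambda_\sigma(u),\ 0).
\end{align*}

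We claim that, for each $\sigma\in\Sigma$, there are linear maps $\zeta_\sigma:B^d\rightarrow K^d$ and $\eta_\sigma:B^d\rightarrow\ker(D)$ satisfying
\begin{equation}\label{Splitting}
\zeta_\sigma[K^d]=\{0\}\qquad\text{and}\qquad\lambda_\sigma=\zeta_\sigma D+\epsilon\eta_\sigma.
\end{equation}
To see this, apply \eqref{ZeroSum} to a basis of $K^d\cap DB^d$ and let $W_0$ be the span of the resulting solutions. Then $\lambda$ vanishes on $W_0$ and $D^{-1}[K^d]=\ker(D)\oplus W_0$. Choose a subspace $W_1$ with
\[B^d=\ker(D)\oplus W_0\oplus W_1.\]
As $D$ is injective on $W_1$ and $DW_1\cap K^d=\{0\}$, we can choose $\zeta_\sigma$ vanishing on $K^d$ such that $\zeta_\sigma(Du)=\lambda_\sigma(u)$, for all $u\in W_1$. By Corollary \ref{Frobenius}, we also have $l_\sigma\in B$ with $\lambda_\sigma(b)=\epsilon(bl_\sigma)$, for all $b\in B$. Let $\eta_\sigma$ vanish on $W_0\oplus W_1$ and set $\eta_\sigma(u)=ul_\sigma$, for $u\in\ker(D)$. This again lies in $\ker(D)$, because $D(ul_\sigma)=(Du)l_\sigma$. Now \eqref{Splitting} holds on each of the three summands, which proves the claim.

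Next define endomorphisms of $B^d\oplus B^d$ by
\[\alpha_\sigma(u,v)=(C_1\zeta_\sigma(u),\ 0)\qquad\text{and}\qquad\beta_\sigma(u,v)=(0,\ \eta_\sigma(u)).\]
As $\zeta_\sigma$ vanishes on $K^d$ and $D\eta_\sigma=0$, we see that
\[\alpha_\sigma\Theta(u,v)=(C_1\zeta_\sigma(Du),\ 0)\qquad\text{and}\qquad\Theta\beta_\sigma(u,v)=(C_1\epsilon(\eta_\sigma(u)),\ 0).\]
It follows that, for all $\sigma,\tau\in\Sigma$,
\[\Theta_\sigma=\alpha_\sigma\Theta+\Theta\beta_\sigma\qquad\text{and}\qquad\alpha_\sigma\Theta\beta_\tau=\alpha_\sigma\alpha_\tau=\beta_\sigma\beta_\tau=0.\]
Setting $\alpha=\sum_\sigma\alpha_\sigma\otimes\sigma$ and $\beta=\sum_\sigma\beta_\sigma\otimes\sigma$, this means that $\alpha^2=\beta^2=0$ and
\[\rho(\phi(a))=(1+\alpha)(\Theta\otimes1)(1+\beta).\]
The outer factors are invertible, while $\Theta$ is an endomorphism of a vector space and hence regular. Thus $\rho(\phi(a))$ is regular too.
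\end{proof}

\section{Towers}\label{s:5}

In this section we assume that
\begin{center}
\textbf{$\GG_k=(M_k,\lambda_k,\phi_k)$ is a stage and $K_0M_k$ is semisimple, for all $k\geq1$.}
\end{center}
Consider the composite functors $\HH_k=\GG_1\circ\cdots\circ\GG_k$, where $\HH_0$ is the identity, and let $S_k=\HH_k(F)$. Applying $\HH_k$ to the morphism $\phi_{k+1}:F\rightarrow\GG_{k+1}(F)$ yields a morphism $S_k\rightarrow S_{k+1}$. The \emph{limit} of the tower $(\GG_k)$ is the countable $F$-monoid
\[S=\varinjlim S_k.\]
We denote by $T$ the subsemigroup of $S$ generated by the images of $r$, $s$ and $t$.

By induction, there are finite sets $Q_k$, $X_k$ and $Y_k$ such that, for every $F$-monoid $N$,
\begin{equation}\label{Layers}
\HH_k(N)^\bullet=Q_k\sqcup(X_k\times N^\bullet\times Y_k).
\end{equation}
Here $Q_0=\emptyset$ and $Q_{k+1}=Q_k\sqcup(X_k\times M_{k+1}^\bullet\times Y_k)$. Morphisms in $N$ fix $Q_k$ and act on the middle coordinate of the remaining elements. In particular, we may regard each $Q_k$ as a subset of $S^\bullet$.

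Likewise, iterating Proposition \ref{Decomposition} gives isomorphisms
\begin{equation}\label{Algebras}
K_0\HH_k(N)\cong B_k\times\Mat_{n_k}(K_0N),\qquad\text{where}\qquad n_k=\prod_{i=1}^k2|M_i^\bullet|,
\end{equation}
which are natural in $N$. Here $B_k=K_0\HH_k(\mathbf{0})$ is a finite product of matrix algebras over $K_0M_1,\ldots,K_0M_k$ and is thus semisimple. Note that $n_k$ depends only on the first $k$ stages, and not on $K$.

\begin{proposition}\label{Infinite}
The semigroup $T$ is infinite.
\end{proposition}

\begin{proof}
By Lemma \ref{Words}(1) and induction, for each $k\geq1$, we have $\mathbf{x}\in X_k$ and $\mathbf{y}\in Y_k$ such that, for every word $f$, the element $(\mathbf{x},f,\mathbf{y})\in S_k$ is the image of a non-empty word. Taking $f=1$, we obtain an element whose image in $S_{k+1}$ lies in $Q_{k+1}\setminus Q_k$. So $T$ meets each of these pairwise disjoint sets.
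\end{proof}

As $\mathbf{0}$ is terminal, we have compatible morphisms $S_l\rightarrow\HH_k(\mathbf{0})$, for $l\geq k$. These induce homomorphisms $K_0S\rightarrow B_k$.

\begin{proposition}\label{Residual}
The resulting homomorphism $K_0S\rightarrow\prod_kB_k$ is injective.
\end{proposition}

\begin{proof}
By Lemma \ref{Words}(2), the image of $(\mathbf{x},f,\mathbf{y})\in S_k$ in $S_{k+1}$ either lies in $Q_{k+1}\cup\{0\}$ or has a middle word shorter than $f$. Thus $S^\bullet=\bigcup_kQ_k$. So every element of $K_0S$ lies in the span of some $Q_k$, which is mapped bijectively onto $B_k$.
\end{proof}

\begin{proposition}\label{Regular}
Assume that, for infinitely many $k$, the stage $\GG_{k+1}$ clears every linear matrix of size $4^kn_k$ over $R$. Then $K_0S$ is regular.
\end{proposition}

\begin{proof}
Any $z\in K_0S$ is the image of an element of some $K_0S_j$. For $k\geq j$, denote the image of this element in $K_0S_k\cong B_k\times\Mat_{n_k}(R)$ by $(b^{(k)},a^{(k)})$. By naturality, $a^{(k+1)}=\rho(\phi_{k+1}(a^{(k)}))$. As $\rho\circ\phi_{k+1}$ takes letters to linear matrices, the degree of $a^{(k)}$ does not increase with $k$.

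We can therefore pick $k\geq\max(1,j)$ as in the hypothesis such that $a^{(k)}$ has degree at most $k$. By Lemma \ref{Higman}, $\phi_{k+1}(a^{(k)})$ is then regular. So is $b^{(k)}$, as $B_k$ is semisimple. Taking $N=\GG_{k+1}(F)$ in \eqref{Algebras}, we see that $z$ is the image of a regular element of $K_0S_{k+1}$.
\end{proof}

\section{Finite Fields}\label{s:6}

Over finite fields, \eqref{ZeroSum} can be arranged by counting.

\begin{lemma}\label{Cyclic}
Take a prime $p$ and finitely many linear square matrices, each over $K\langle r,s,t\rangle$ for some finite field $K$ of characteristic $p$. Then they are all cleared by a stage $(M,\lambda,\phi)$ such that $M^\bullet$ is a cyclic group of order prime to $p$ and $\phi$ is surjective.
\end{lemma}

\begin{proof}
Let $\kappa$ be the product of the numbers $|K|^{d^2}$, taken over the given matrices, where $d$ is the size of the matrix and $K$ is its field. Let $M^\bullet$ be a cyclic group whose order is prime to $p$ and at least $3p\kappa$, and let $\gamma$ be a generator. Whatever the labelling, we will set
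\[\phi(r)=\gamma,\qquad\phi(s)=x_2y_2\qquad\text{and}\qquad\phi(t)=x_1y_1.\]
For each given matrix $a$, note that $D=a_0+a_r\gamma$ does not depend on the labelling. Choose a basis of $K^d\cap DB^d$ and, for each basis vector $c$, a solution $u\in B^d$ of $Du=c$.

Colour each element of $M^\bullet$ by the list of its coefficients in all the entries of all the chosen solutions. There are at most $\kappa$ colours, so some $3p$ elements have the same colour. Split them into three sets $\Omega_r$, $\Omega_s$ and $\Omega_t$ of size $p$. Let $\lambda$ take the value $\sigma$ on $\Omega_\sigma$ and $0$ elsewhere. Then \eqref{Full} holds, as $\gamma$ generates $M^\bullet$. For each chosen solution $u$, the vector $\lambda_\sigma(u)$ is a sum of $p$ equal terms and hence zero. By linearity \eqref{ZeroSum} holds, so Theorem \ref{Clearing} shows that the stage clears all the given matrices.

It remains to show that $\phi$ is surjective. Its image contains $M$, $x_1y_1$ and $x_2y_2$. As $\epsilon(1)=1$, it also contains $x_1y_2=(x_1y_1)(x_2y_2)$ and $x_2y_1=(x_2y_2)(x_1y_1)$. By Lemma \ref{Words}(1), it then contains
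\[m\,x_i\,f\,y_j\,n=m(x_iy_2)(x_1fy_1)(x_2y_j)n,\]
for all $m,n\in M^\bullet$, all words $f$ and all $i,j\in\{1,2\}$.
\end{proof}

\begin{theorem}\label{FinGen}
For every prime $p$, there is an infinite $3$-generated semigroup $S$ such that $KS$ is von Neumann regular, for every algebraic extension $K$ of $\FF_p$.
\end{theorem}

\begin{proof}
We choose the stages recursively. Given $\GG_1,\ldots,\GG_k$, let $\GG_{k+1}$ be the stage provided by Lemma \ref{Cyclic} for the finitely many linear matrices of size $4^kn_k$ with coefficients in one of the fields $\FF_{p^e}$, where $e\leq k+1$. Let $S$ be the limit. By Proposition \ref{Regular}, $K_0S$ is regular for every finite field $K$ of characteristic $p$. Regularity passes to directed unions, so the same is true for every algebraic extension of $\FF_p$.

Each functor $\GG_k$ preserves surjections and each $\phi_k$ is surjective, so $F\rightarrow S$ is surjective. Moreover, $\phi_1(s)^2=0$ and some positive power of $\phi_1(r)$ is $1$. Thus $S=T$, which is infinite by Proposition \ref{Infinite}.
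\end{proof}

\section{Arbitrary Fields of Positive Characteristic}\label{s:7}

Over larger fields the coefficients of a solution need not repeat. We therefore replace cyclic groups with binary trees, where solutions are given by products of matrices, and use polynomial identities all of whose coefficients are $1$.

\begin{lemma}\label{Identities}
For every prime $p$ and $d\geq1$, there are $h\geq d$ and pairwise disjoint non-empty sets $\Omega_r$, $\Omega_s$ and $\Omega_t$ of words of length $h$ in $r$ and $s$ such that
\[\sum_{w\in\Omega_\sigma}w(L_r,L_s)=0,\]
for all $\sigma\in\Sigma$, all fields $K$ of characteristic $p$ and all $L_r,L_s\in\Mat_d(K)$.
\end{lemma}

\begin{proof}
It suffices to consider the generic matrices $L_r$ and $L_s$, whose entries are $2d^2$ commuting variables over $\FF_p$. If $|w|=h$ then the entries of $w(L_r,L_s)$ are polynomials of degree at most $h$. So these $2^h$ matrices all lie in an $\FF_p$-space of dimension $e\leq d^2(h+1)^{2d^2}$.

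Any family of more than $(p-1)e$ vectors $v_i\in\FF_p^e$ has a non-empty subfamily with sum zero. Indeed, by the Chevalley--Warning theorem, the system $\sum_iz_i^{p-1}v_i=0$ has a non-zero solution in $\FF_p$, and each $z_i^{p-1}$ is $0$ or $1$. For large $h$, we have $2^h\geq3((p-1)e+1)$, so we can apply this to three disjoint families of words.
\end{proof}

Given $p$ and $d$, take $h$ and the sets $\Omega_\sigma$ as above. Let $W$ be the set of words in $r$ and $s$ of length at most $h$, ordered first by length and then lexicographically. We denote the empty word in $W$ by $\varnothing$. Let $M$ be the monoid of order-preserving partial injections of $W$. For $\sigma\in\{r,s\}$, define $\phi(\sigma)\in M$ by
\[\phi(\sigma)(w)=\sigma w\qquad\text{whenever }|w|<h.\]
For $w\in W$, we then have $\phi(w)(\varnothing)=w$, so the elements $\phi(w)$ are distinct and non-zero. On the other hand, $\phi$ vanishes on all longer words in $r$ and $s$. Let $\lambda$ take the value $\sigma$ on $\phi[\Omega_\sigma]$, for each $\sigma\in\Sigma$, and $0$ elsewhere. Setting $\phi(t)=x_1y_1$, we obtain a stage, which we denote by $\GG(p,d)$.

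\begin{proposition}\label{Tree}
If $K$ has characteristic $p$ then $\GG(p,d)$ clears every linear $a\in\Mat_d(R)$.
\end{proposition}

\begin{proof}
Here $B=K_0M$ is semisimple and $D=a_0+a_r\phi(r)+a_s\phi(s)$. By Theorem \ref{Clearing}, we just have to verify \eqref{ZeroSum}.

Define subspaces of $K^d$ by $U_0=K^d$ and
\[U_{j+1}=\{v\in K^d\mid a_rv\in a_0U_j\text{ and }a_sv\in a_0U_j\}.\]
By induction $U_{j+1}\subseteq U_j$, and the sequence is constant from its first repetition onwards. So $U_j=U_d$, for all $j\geq d$. In particular $U_{d+1}=U_d$, so we can choose $L_r,L_s\in\Mat_d(K)$ leaving $U_d$ invariant such that
\begin{equation}\label{Transfer}
a_0L_\sigma v+a_\sigma v=0,\qquad\text{for all }v\in U_d\text{ and }\sigma\in\{r,s\}.
\end{equation}

Now say $Du'=c$, where $c\in K^d$ and $u'\in B^d$. The algebra $B$ acts on the vector space with basis $W$. Applying the entries of $u'$ to $\varnothing$, we obtain a column $\sum_{w\in W}v_ww$, with $v_w\in K^d$, which $D$ maps to $c\varnothing$. Comparing coefficients yields
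\[a_0v_\varnothing=c\qquad\text{and}\qquad a_0v_{\sigma w}+a_\sigma v_w=0,\]
whenever $|w|<h$ and $\sigma\in\{r,s\}$. By downward induction on $|w|$, it follows that $v_w\in U_{h-|w|}$. In particular, $v_\varnothing\in U_h=U_d$. Let
\[u=\sum_{w\in W}w(L_r,L_s)v_\varnothing\,\phi(w)\in B^d.\]
By \eqref{Transfer} and the fact that $\phi(\sigma w)=0$ when $|w|=h$, we have $Du=a_0v_\varnothing=c$. Moreover, for each $\sigma\in\Sigma$, Lemma \ref{Identities} gives
\[\lambda_\sigma(u)=\sum_{w\in\Omega_\sigma}w(L_r,L_s)v_\varnothing=0.\qedhere\]
\end{proof}

As the stages $\GG(p,d)$ have semisimple algebras $K_0M$ over all fields, we can deal with all primes at once.

\begin{theorem}\label{AllFields}
There is a countable semigroup $S$, containing an infinite $3$-generated subsemigroup, such that $KS$ is von Neumann regular for every field $K$ of positive characteristic.
\end{theorem}

\begin{proof}
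Take a sequence $(p_k)_{k\geq0}$ of primes in which each prime occurs infinitely often. Recursively define $\GG_{k+1}=\GG(p_k,4^kn_k)$ and let $S$ be the limit. Then $K_0S$ is regular whenever $K$ has positive characteristic, by Propositions \ref{Regular} and \ref{Tree}, while $T$ is infinite by Proposition \ref{Infinite}.
\end{proof}

Combined with the characteristic $0$ theorem of \cite{Okn84}, this determines the fields over which regularity implies local finiteness.

\begin{corollary}
A field $K$ satisfies \eqref{LF}, for all semigroups $S$, if and only if $K$ has characteristic $0$.
\end{corollary}

\section{Algebraic, Nil and Steinberg Algebras}\label{s:8}

In this final section we assume that
\begin{center}
\textbf{$K$ has positive characteristic and $S$ is the monoid built in Theorem \ref{AllFields}.}
\end{center}
As before, $T$ is the infinite subsemigroup generated by $r$, $s$ and $t$. It contains $0$, because $r$ is nilpotent in $S_1$, and we denote its span in $K_0S$ by $K_0T$.

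\begin{theorem}\label{Nil}
The algebra $KS$ is algebraic over $K$ and the algebra $K_0T$ is nil.
\end{theorem}

\begin{proof}
Take any $z\in K_0S$ and let $L=K(\theta)$ be the rational function field. By Theorem \ref{AllFields}, we have $b\in L_0S$ with $(1-\theta z)b(1-\theta z)=1-\theta z$. The image of $1-\theta z$ in each $L\otimes B_k$ is invertible, as its determinant in the regular representation is a polynomial in $\theta$ with constant term $1$. So the image of $b$ is its inverse. Proposition \ref{Residual}, applied to $L$, then shows that $b=(1-\theta z)^{-1}$. Expanding the coefficients of $b$ as Laurent series, the uniqueness of inverses in $(K_0S)((\theta))$ gives $b=\sum_{i\geq0}z^i\theta^i$. Thus all powers of $z$ are supported on the finite support of $b$, so $z$ is algebraic. Hence $KS\cong K\times K_0S$ is algebraic.

Next we claim that all sufficiently long words vanish in $\HH_k(\mathbf{0})$, for each $k$. As this is trivially true in $\mathbf{0}$, it suffices to show that the property passes from an $F$-monoid $N$ to $\GG(p,d)(N)$. Accordingly, say all words of length at least $\ell$ vanish in $N$, and take a word $g$ of length at least $(\ell+1)(h+1)$. If $g$ has $h+1$ consecutive letters from $\{r,s\}$ then $\phi(g)=0$. Otherwise $t$ occurs at least $\ell+1$ times in $g$. The middle entry of $\phi(g)$ is then a product of at least $\ell$ values of $\lambda$, which vanishes in $N$. This proves the claim.

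It follows that any $z\in K_0T$ has nilpotent image in every $B_k$. As $z$ is algebraic, we have $z^iq(z)=0$, for some $i\geq0$ and some polynomial $q$ with $q(0)\neq0$. The image of $q(z)$ in every $B_k$ is invertible, so the image of $z^i$ is zero. By Proposition \ref{Residual}, $z^i=0$.
\end{proof}

As $K_0T$ is a finitely generated infinite dimensional nil ideal in $KT\cong K\times K_0T$, the theorem of \cite{BG96} does not extend beyond monomial algebras.

\begin{corollary}
The Jacobson radical of the finitely generated semigroup algebra $KT$ is not locally nilpotent.
\end{corollary}

Lastly, we return to the setting of \cite{BJK26}. We use the theorem of Steinberg and van Wyk \cite{SvW25} that an ample groupoid with a regular Steinberg algebra is a directed union of quasi-compact open subgroupoids. It turns out that the passage from groupoids to categories is already essential for regular algebras.

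\begin{corollary}\label{Cartan}
The regular algebra $KS$ has a Boolean-Cartan restriction semigroup, but it has no Boolean-Cartan inverse semigroup.
\end{corollary}

\begin{proof}
The monoid $S$ is a discrete category with one object, whose Steinberg algebra is $KS$. So the first statement follows from \cite[Proposition 7.2]{BJK26}.

If $KS$ had a Boolean-Cartan inverse semigroup then, by \cite[Theorem 7.6 and Proposition 6.8]{BJK26}, it would be the Steinberg algebra of a Hausdorff ample groupoid. By \cite{SvW25}, the images of $r$, $s$ and $t$ would then be supported on a compact open subgroupoid. The source fibres of this subgroupoid have bounded size, and its algebra acts faithfully on the direct sum of their spans. As the three functions take only finitely many values, only finitely many triples of matrices occur in these representations. So they would generate a finite dimensional algebra, contradicting Proposition \ref{Infinite}.
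\end{proof}

\begin{remark}
We do not know whether an infinite finitely generated semigroup can have a regular algebra over $\FF_p(\theta)$, i.e.~whether Theorems \ref{FinGen} and \ref{AllFields} can be combined. Also, our stages make essential use of the zero element, so Theorem \ref{Nil} says nothing about the corresponding questions for group algebras.
\end{remark}

\end{document}
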